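\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\io}{\int_\Omega}
\newcommand{\po}{\partial\Omega}
\newcommand{\pt}{\partial_t}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[Pinholes in an exponential PDE]{Pinhole formation and a minimum principle for a fourth order exponential PDE describing epitaxial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Neumann problem for the crystal surface equation $\partial_tu=\Delta e^{-\Delta u}-\kappa(e^{-\Delta u}-1)$, $0\le\kappa\le1$, in two and three space dimensions, for data of any size. We prove that the height $u$ itself can become discontinuous in finite time. In a ball, every large multiple of a smooth, nonconstant, radially nondecreasing profile develops a pinhole: the valley closes sideways while its bottom stays in place, the slope blows up, and the height at the center jumps. We determine the jump to leading order. We also show that the equation obeys a minimum principle. In any bounded $C^2$ domain, $u\ge\min u_0-c_\Omega$ for all time, with $c_\Omega$ independent of the data. Thus sufficiently thick films stay positive. Weak solutions are always bounded, and boundedness cannot be improved to continuity.
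\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and statement of the main results}
Let $\Omega\subset\mathbb{R}^N$ be a bounded domain with outward unit normal $\nu$, and let $\kappa\in[0,1]$. This paper concerns the problem
\begin{align}
\pt u&=\Delta e^{-\Delta u}-\kappa\left(e^{-\Delta u}-1\right)&&\text{in }\Omega\times(0,\infty),\label{p1}\\
\nabla u\cdot\nu&=\nabla e^{-\Delta u}\cdot\nu=0&&\text{on }\po\times(0,\infty),\label{p2}\\
u(x,0)&=u_0(x)&&\text{in }\Omega.\label{p3}
\end{align}
Here $u$ is the height of a crystal surface, so that $N=2$ is the physical case. For $\kappa=0$ the equation describes relaxation by surface diffusion and goes back to \cite{KDM,MW}. The term containing $\kappa$ accounts for evaporation and deposition \cite{GLLM}.

The known results are of two kinds. For small data there are global regular solutions. This was shown in the Wiener algebra in \cite{GM,LS,A,GLLM}; see also \cite{FGMP}. Price and Xu \cite{PX} treated \eqref{p1}--\eqref{p3} with $\kappa=1$ and $N=2,3$ under size restrictions on $\|e^{-\Delta u_0}\|_{W^{2,2}(\Omega)}$ and $\sup e^{\Delta u_0}$. For large data, Liu and Xu \cite{LX} and Gao, Liu and Lu \cite{GLL} constructed weak solutions for which $\Delta u$ is a measure that may have a positive singular part. See \cite{GLLM} for the one-dimensional problem and \cite{X} for partial regularity in a related model. In the simulations of Marzuola and Weare \cite{MW}, non-smooth spikes appear in the valleys of the surface.

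This leaves open how singular the surface can become. For $N=1$ nothing worse than a corner is possible, because $|\partial_xu|\le\io e^{-\Delta u_0}dx$ for all time. For $N\ge2$, a function whose Laplacian is a measure need not even be bounded below. Accordingly, the existence of non-negative solutions is stated as an open problem in \cite[Section 2]{PX}. We show that the height is always bounded, and that it can be discontinuous even for polynomial data.

Write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\overline f$ for the mean of $f$ over $\Omega$. Put $\Omega_T=\Omega\times(0,T)$ and
$$V=\{\varphi\in W^{2,2}(\Omega):\nabla\varphi\cdot\nu=0\text{ on }\po\}.$$
Our standing hypotheses are those of \cite{PX}, without the size restrictions:
\begin{enumerate}
\item[(H1)] $\Omega$ is a bounded domain and $\po$ is of class $C^2$;
\item[(H2)] $N\in\{2,3\}$;
\item[(H3)] $u_0\in V$ and $e^{-\Delta u_0}\in V$.
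\end{enumerate}

\medskip
\noindent{\bf Definition.} A pair $(f,\sigma)\in L^2(\Omega)\times V$ is \emph{admissible} if $\sigma\ge0$, $\ln\sigma\in L^1(\Omega)$, and there is a finite measure $\mu\ge0$ on $\overline\Omega$, carried by $\{\sigma=0\}$, such that
\begin{equation}\label{adm}
\io f\Delta\varphi\,dx=-\io\varphi\ln\sigma\,dx+\int_{\overline\Omega}\varphi\,d\mu\quad\text{for all }\varphi\in V.
\end{equation}
A \emph{weak solution} of \eqref{p1}--\eqref{p3} is a pair $(u,\rho)$ such that:
\begin{enumerate}
\item[(D1)] $u\in W^{1,\infty}(0,T;L^2(\Omega))$ and $\rho\in L^\infty(0,T;V)\cap W^{1,2}(\Omega_T)\cap C(\overline{\Omega_T})$ for each $T>0$;
\item[(D2)] $(u(\cdot,t),\rho(\cdot,t))$ is admissible for each $t\ge0$, $u(\cdot,0)=u_0$, and $\pt u=\Delta\rho-\kappa(\rho-1)$ a.e.
\end{enumerate}

\medskip
The measure is included as in \cite{LX}. On a compact time interval where $\rho>0$ it vanishes, and the solution is strong in the sense of \cite{PX}.

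\begin{thm}[Minimum principle]\label{thm1}
Assume \textup{(H1)--(H3)}. Then \eqref{p1}--\eqref{p3} has a unique weak solution. There are positive numbers $c_\Omega$ and $T_\Omega$, depending only on $\Omega$, for which the following hold.
\begin{enumerate}
\item[\textup{(i)}] For each $t\ge0$,
$$u(\cdot,t)\ge\min_{\overline\Omega}u_0-c_\Omega\min\{t^{1/4},1\}\quad\text{a.e. in }\Omega.$$
\item[\textup{(ii)}] $u\in L^\infty(\Omega\times(0,\infty))$, and $u(\cdot,t)\ge u(\cdot,s)-C(t-s)^{1/4}$ a.e. for $0\le s\le t$, where $C=C(\Omega,u_0)$.
\item[\textup{(iii)}] For $t\ge T_\Omega$ we have $|\rho-1|\le\frac12$, and $u(\cdot,t)$ converges to a constant, uniformly and exponentially fast.
\end{enumerate}
\end{thm}

In particular, if $u_0\ge c_\Omega$ then $u\ge0$ for all time, however large or steep $u_0$ may be. This answers the question of \cite{PX} for all films above a thickness that depends only on $\Omega$. Some loss must be allowed in (i). If $u_0=|x-x_0|^4$ near an interior point $x_0$, the right-hand side of \eqref{p1} equals $-8N(N+2)$ at $(x_0,0)$, so a classical solution becomes negative at once.

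Now let $\Omega$ be the unit ball $B_1$. For $f\in L^2(\Omega)$ put $\cJ f=\overline f$ if $\kappa=0$. If $\kappa>0$, put $\cJ f=\varphi(0)$, where $\varphi\in V$ solves $-\Delta\varphi+\kappa\varphi=\kappa f$. In both cases $\cJ$ is a bounded linear functional on $L^2(\Omega)$ with $\cJ1=1$. By the strong maximum principle, $\cJ f>0$ when $f\ge0$ and $f\not\equiv0$.

\begin{thm}[Main Theorem]\label{thm2}
Let $\Omega=B_1\subset\mathbb{R}^N$, $N\in\{2,3\}$. Let $v\in C^4(\overline\Omega)$ be radial, nondecreasing in $|x|$ and nonconstant, with $v(0)=0$ and $\nabla v\cdot\nu=\nabla\Delta v\cdot\nu=0$ on $\po$. Put $h=\cJ v>0$. There are $\lambda_0$ and $C$, depending only on $N,\kappa,v$, with the following property. For $\lambda\ge\lambda_0$, let $u$ be the weak solution with $u_0=\lambda v$. Then $u(\cdot,t)\in C(\overline\Omega)$ for each $t$, and there is a time $T_*\in(0,T_\Omega]$ such that:
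\begin{enumerate}
\item[\textup{(i)}] $|u(0,t)|\le C\lambda^{6/7}$ for $0\le t<T_*$;
\item[\textup{(ii)}] $|u(x,t)-\lambda h|\le C\lambda^{6/7}$ for all $x\in\overline\Omega$ and $t\ge T_*$;
\item[\textup{(iii)}] for each $r\in(0,1)$ there is $\tau_r<T_*$ such that $|u(x,t)-\lambda h|\le C\lambda^{6/7}$ whenever $|x|\ge r$ and $t\ge\tau_r$.
\end{enumerate}
Consequently $u(0,\cdot)$ jumps by $\lambda h+O(\lambda^{6/7})$ at $T_*$, and the functions $u(\cdot,t)$, $t<T_*$, have no common modulus of continuity. Moreover, for some $c_\lambda>0$,
\begin{equation}\label{rate}
\|\nabla u(\cdot,t)\|_\infty\ge c_\lambda(T_*-t)^{-2/N}\quad\text{for all $t<T_*$ close to $T_*$}.
\end{equation}
\end{thm}

An example is $v=1-(1-|x|^2)^4$. The substitution $u=\lambda\tilde u$ shows that $\lambda$ can also be read as an inverse temperature. Just before $T_*$ the surface is flat to leading order, apart from a hole of depth about $\lambda h$ whose width tends to zero. We call this a pinhole. It has no one-dimensional analogue.

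As far as we know, neither the lower bound of Theorem \ref{thm1} nor the blow-up of the slope has been proved before. The existence, uniqueness and long-time statements in Theorem \ref{thm1} are an adaptation of the gradient flow approach of \cite{GLL} and the dissipation identities of \cite{LX,GLLM}; we include their proofs for completeness. The proof of Theorem \ref{thm2} uses radial symmetry in an essential way, and we do not know whether pinholes persist under non-radial perturbations. We also do not claim that $\Delta u$ stays bounded before $T_*$.

\subsection{Formal estimates for smooth solutions}
The calculations in this subsection only explain the method and are not used later. Let $u$ be smooth, $\rho=e^{-\Delta u}$ and $\kappa=0$. Two integrations by parts give
\begin{equation}\label{f1}
\frac{d}{dt}\io F(-u)\,dx=-\io F''(-u)\rho\ln\rho\,dx-\io F'''(-u)\rho|\nabla u|^2dx.
\end{equation}
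Suppose $F''\ge0$ and $F'''\ge0$. Since $-\rho\ln\rho\le1/e$, the right-hand side is at most $e^{-1}\io F''(-u)dx$, which contains no derivative of $u$. A De Giorgi iteration based on \eqref{f1} gives the minimum principle. For $\kappa=1$ and $F(s)=e^s$, the same calculation yields a Lyapunov functional:
$$\frac{d}{dt}\io e^{-u}dx=-\io e^{-u}\left(\rho\ln\rho-\rho+1+\rho|\nabla u|^2\right)dx\le0.$$

Theorem \ref{thm2} requires an \emph{upper} bound for $u(0,t)$. Let $u$ be radial, again with $\kappa=0$, and let $w(r,t)$ be its mean over $B_r$. For $\alpha>0$ put $z=\frac1N\left(\alpha(w-k)-rw_r\right)$. If $N\ge2$ and $z\le0$ on $\partial B_b$, then
$$\frac12\frac{d}{dt}\int_{B_b}(z^+)^2dx\le-\int_{B_b\cap\{z>0\}}\rho\left(\ln\rho+\frac{(N+\alpha)(N-2+\alpha)}{N}\,\frac{w_r}{r}\right)dx.$$
In a valley $w_r\ge0$, so the inequality $rw_r\ge\alpha(w-k)$ is almost preserved in $B_b$ as long as it holds on $\partial B_b$. This inequality forces $u(0,t)\le k$, however small $\alpha$ is. Thus the bottom cannot rise until the surface has become nearly flat at radius $b$. By then the rim of the valley has reached radius $b/4$, and the minimum principle keeps it there. We repeat the argument at all smaller scales. Since the solution is nearly flat at time $T_\Omega$, all these steps take place in finite time.

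Section \ref{s2} constructs the weak solution. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{s3} and \ref{s4}.

\section{Weak Solutions}\label{s2}

In this section $c$ denotes positive constants depending only on $\Omega$. Under (H1) and (H2) we have $V\subset C^{1/2}(\overline\Omega)$ and $\|\varphi-\overline\varphi\|_{W^{2,2}(\Omega)}\le c\|\Delta\varphi\|_2$ for $\varphi\in V$. For $\delta>0$, the resolvent $J_\delta=(I-\delta\Delta)^{-1}:L^2(\Omega)\to V$ is self-adjoint and order preserving, and $J_\delta1=1$. It extends to a contraction of $L^1(\Omega)$. As $\delta\to0$ it converges strongly to the identity in $L^1(\Omega)$, in $L^2(\Omega)$ and in $V$.

We quote two standard results, from \cite[p.~12]{D} and \cite[Theorem 3.1]{B} respectively.

\begin{lem}\label{rec}
Let $y_n\ge0$ satisfy $y_{n+1}\le ab^ny_n^{1+\beta}$, where $a,\beta>0$ and $b>1$. If $y_0\le a^{-1/\beta}b^{-1/\beta^2}$, then $y_n\to0$.
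\end{lem}

\begin{lem}\label{brezis}
Let $\cA$ be a single-valued monotone operator in a Hilbert space $H$ such that $I+\cA$ is onto. For each $f_0\in D(\cA)$ there is a unique Lipschitz function $f:[0,\infty)\to H$ with $f(0)=f_0$, $f(t)\in D(\cA)$ for all $t$, and $f'+\cA f=0$ a.e. Moreover, $\|\cA f(t)\|$ is nonincreasing.
\end{lem}

\begin{lem}\label{pairs}
Admissible pairs $(f,\sigma)$, $(f_1,\sigma_1)$, $(f_2,\sigma_2)$ satisfy
\begin{gather}
-\io(f_2-f_1)\Delta\sigma_1\,dx\le\io(\sigma_2-\sigma_1)\,dx,\label{sub}\\
-\io(f_1-f_2)\Delta(\sigma_1-\sigma_2)\,dx\ge4\io\left(\sqrt{\sigma_1}-\sqrt{\sigma_2}\right)^2dx,\label{mon}\\
\overline\sigma\ge1,\qquad\|\sigma-1\|_{W^{2,2}(\Omega)}\le c\|\Delta\sigma\|_2,\qquad\|\nabla\sqrt\sigma\|_4^2\le c\|\Delta\sigma\|_2.\label{one}
\end{gather}
\end{lem}

\begin{proof}
Take $\varphi=\sigma_1$ in \eqref{adm} for both pairs. Since $\sigma_1\mu_1=0$,
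$$-\io(f_2-f_1)\Delta\sigma_1\,dx\le\io\sigma_1(\ln\sigma_2-\ln\sigma_1)\,dx.$$
This gives \eqref{sub}. Add the same inequality with the indices exchanged and use $(a-b)(\ln a-\ln b)\ge4(\sqrt a-\sqrt b)^2$ to obtain \eqref{mon}.

The choice $\varphi=1$ gives $\io(\sigma-1)dx\ge\io\ln\sigma\,dx=\mu(\overline\Omega)\ge0$. If $\sigma>1$ on $\overline\Omega$, then $\mu=0$ and $\io\ln\sigma\,dx>0$, which is impossible. So $\sigma-1$ vanishes somewhere, and the second inequality in \eqref{one} follows. The third is an inequality of Lions--Villani type \cite{LV}. For $\delta>0$,
$$\io\frac{|\nabla\sigma|^4}{(\sigma+\delta)^2}dx=\io\frac{\operatorname{div}(|\nabla\sigma|^2\nabla\sigma)}{\sigma+\delta}dx\le c\|\nabla^2\sigma\|_2\left(\io\frac{|\nabla\sigma|^4}{(\sigma+\delta)^2}dx\right)^{1/2},$$
and we let $\delta\to0$.
\end{proof}

\begin{lem}\label{stat}
For each $g\in L^2(\Omega)$ there is an admissible pair $(f,\sigma)$ with $f-\Delta\sigma+\kappa(\sigma-\overline\sigma)=g$.
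\end{lem}

\begin{proof}
The functional
$$\io\left(\tfrac12(\Delta\sigma)^2+\tfrac\kappa2|\nabla\sigma|^2+g\Delta\sigma+\sigma\ln\sigma-\sigma\right)dx$$
is convex, continuous and coercive on $\{\sigma\in V:\sigma\ge0\}$. Let $\sigma$ be a minimizer, and put $f=g+\Delta\sigma-\kappa(\sigma-\overline\sigma)$. Compare $\sigma$ with $\sigma+s\varphi$, where $0\le\varphi\in V$, and let $s\downarrow0$. By monotone convergence of the difference quotients,
$$\ell(\varphi):=\io f\Delta\varphi\,dx+\io\varphi\ln\sigma\,dx\ge0.$$
Taking $\varphi=1$ shows that $\ln\sigma\in L^1(\Omega)$. Then $|\ell(\varphi)|\le\ell(1)\|\varphi\|_\infty$ on $V$. By the Hahn--Banach and Riesz theorems, $\ell$ is represented by a measure $\mu\ge0$ on $\overline\Omega$. Comparing $\sigma$ with $(1+s)\sigma$ for $s$ of either sign gives $\ell(\sigma)=0$. Hence $\mu$ is carried by $\{\sigma=0\}$.
\end{proof}

\begin{lem}\label{exist}
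There is a unique weak solution. For every $t>0$ it satisfies
\begin{gather}
\|\rho(\cdot,t)-1\|_{W^{2,2}(\Omega)}\le c\min\left\{\|e^{-\Delta u_0}\|_{W^{2,2}(\Omega)},\,1/t\right\},\label{rb}\\
u(\cdot,t)\le c\|u_0\|_2+\ln\|\rho(\cdot,t)\|_\infty.\label{ub}
\end{gather}
There are $T_\Omega\ge1$, depending only on $\Omega$, and a number $u_\infty$ such that
\begin{equation}\label{late}
\|\rho(\cdot,t)-1\|_\infty\le\tfrac12,\qquad\|u(\cdot,t)-u_\infty\|_\infty\le ce^{-t/c}\qquad\text{for }t\ge T_\Omega.
\end{equation}
\end{lem}

\begin{proof}
Let $H=\{f\in L^2(\Omega):\overline f=0\}$, and let $B$ be the operator $-\Delta$ in $H$ with domain $V\cap H$. Give $H$ the inner product $\langle f,g\rangle=\io g\,B(B+\kappa)^{-1}f\,dx$. Its norm $\|\cdot\|$ is equivalent to $\|\cdot\|_2$, uniformly in $\kappa$.

Let $D(\cA)$ consist of those $f\in H$ that belong to an admissible pair $(f,\sigma)$. By \eqref{mon}, $f$ determines $\sigma$. Put $\cA f=(B+\kappa)(\sigma-\overline\sigma)$, so that
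$$\langle\cA f,g\rangle=-\io g\Delta\sigma\,dx,\qquad\|\cA f\|^2=\io\left((\Delta\sigma)^2+\kappa|\nabla\sigma|^2\right)dx.$$
By \eqref{mon} and Lemma \ref{stat}, Lemma \ref{brezis} applies with $f_0=u_0-\overline{u_0}$. Let $\rho(\cdot,t)$ be the function paired with $f(t)$. Since $\|\cA f(t)\|\le\|\cA f_0\|$, \eqref{one} gives the first bound in \eqref{rb}. This bound, \eqref{mon} and the compactness of $V\subset C(\overline\Omega)$ show that $\rho$ is continuous. Differentiating $\|f(t+s)-f(t)\|^2$ in $t$ and using \eqref{mon}, we find
$$8\int_0^\infty\left\|\sqrt{\rho(\cdot,t+s)}-\sqrt{\rho(\cdot,t)}\right\|_2^2dt\le\|f(s)-f_0\|^2\le s^2\|\cA f_0\|^2.$$
Hence $\pt\rho\in L^2$. With $u(\cdot,t)=f(t)+\overline{u_0}-\kappa\int_0^t(\overline\rho-1)ds$ we obtain a weak solution. Conversely, for any weak solution $u-\overline u$ solves $f'+\cA f=0$. By monotonicity this determines $u-\overline u$, then $\rho$, and then $\overline u$.

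Put $\Phi(t)=\io(\rho-1)dx\ge0$. By \eqref{sub}, $\Phi(t)-\Phi(s)\ge\langle\cA f(s),f(t)-f(s)\rangle$ for all $s$ and $t$. So $\Phi$ is Lipschitz and $\Phi'=-\|\cA f\|^2$ a.e. By \eqref{one} we have $\Phi\le c\|\cA f\|$, and therefore $\Phi(t)\le c/t$. Since $\|\cA f\|$ is nonincreasing,
\begin{equation}\label{half}
\tfrac t2\|\cA f(t)\|^2\le\Phi(t/2).
\end{equation}
This completes the proof of \eqref{rb}.

Choose $T_\Omega\ge1$ so that the first inequality in \eqref{late} holds. For $t\ge T_\Omega$ the measure vanishes, so $u(\cdot,t)\in V$, $-\Delta u=\ln\rho$, and
$$\Phi=\io(\rho-1-\ln\rho)\,dx\le c\|\cA f\|^2.$$
Thus $\Phi$ decays exponentially. By \eqref{half}, so does $\|\rho-1\|_\infty$, which controls both $\|u-\overline u\|_\infty$ and $|\frac{d}{dt}\overline u|$. This proves \eqref{late}.

Finally, take $\varphi=J_1g$ in \eqref{adm}, with arbitrary $0\le g\in L^2(\Omega)$. Since $\Delta\varphi=\varphi-g$, we get $u\le J_1u+\ln\|\rho\|_\infty$. Here $J_1u\le\overline u+c\|f\|$ and $\overline u\le\overline{u_0}$. Also $\|f(t)\|\le\|f_0\|$, because $\cA0=0$. This gives \eqref{ub}.
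\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s3}

Let $F\in C^2(\mathbb{R})$ vanish on $(-\infty,0]$ and satisfy $F''(s)=\min\{s^+,1\}$. Then
$$F(s)=s^3/6\ \text{ on }[0,1],\qquad(F'')^3\le6F,\qquad F'\le2F''\ \text{ on }(-\infty,2].$$
For $\psi\in L^2(\Omega)$ and $L\ge0$, we write $\Delta\psi\ge-L$ if $\io\psi\Delta\varphi\,dx\ge-L\io\varphi\,dx$ for all $0\le\varphi\in V$. In this section $c$ depends only on $\Omega$ and $L$.

The first lemma is a rigorous form of \eqref{f1}, in the spirit of Kato's inequality \cite{K}.

\begin{lem}\label{kato}
Let $(f,\sigma)$ be admissible and $\Delta\psi\ge-L$. Put $z=\psi-f$, $\zeta=F''(z)$, $S=\{z\ge0\}$ and
$$I=\io\left(2\sigma\zeta-F'(z)\Delta\sigma\right)dx.$$
Then
$$I\le c\|\zeta\|_3\qquad\text{and}\qquad I\le c|S|^{13/12}+c\left(1+\|\nabla\sqrt\sigma\|_4\right)|S|^{3/4}\|\zeta\|_3.$$
\end{lem}

\begin{proof}
Put $z_\delta=J_\delta z$ and $\zeta_\delta=F''(z_\delta)$. Two integrations by parts give
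$$-\io F'(z_\delta)\Delta\sigma\,dx=-\io\sigma\zeta_\delta\Delta z_\delta\,dx-\io\sigma|\nabla\zeta_\delta|^2dx.$$
The function $\varphi=J_\delta(\sigma\zeta_\delta)\in V$ satisfies $0\le\varphi\le J_\delta\sigma$. By \eqref{adm},
\begin{align*}
-\io\sigma\zeta_\delta\Delta z_\delta\,dx=-\io z\Delta\varphi\,dx&\le\io\sigma\zeta_\delta\,J_\delta(L-\ln\sigma)\,dx+\int_{\overline\Omega}J_\delta\sigma\,d\mu\\
&=\io\sigma\zeta_\delta(L-\ln\sigma)\,dx+o(1)
\end{align*}
as $\delta\to0$. We used that $J_\delta\sigma\to\sigma$ uniformly and that $\sigma\mu=0$. Let $\eta=\min\{\sqrt\sigma,1\}$. Then $\sigma(L+2-\ln\sigma)\le c\eta$, and so
\begin{equation}\label{k1}
I\le c\io\eta\zeta_\delta\,dx-\io\sigma|\nabla\zeta_\delta|^2dx+o(1).
\end{equation}
The first bound follows.

For the second, put $S_\delta=\{z_\delta>0\}$. The embedding $W^{1,1}(\Omega)\subset L^{3/2}(\Omega)$ and H\"older's inequality give
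\begin{align*}
\io\eta\zeta_\delta\,dx&\le c|S_\delta|^{1/3}\|\eta\zeta_\delta\|_{W^{1,1}(\Omega)}\\
&\le c|S_\delta|^{5/6}\|\sqrt\sigma\,\nabla\zeta_\delta\|_2+c\left(1+\|\nabla\sqrt\sigma\|_4\right)|S_\delta|^{3/4}\|\zeta_\delta\|_3.
\end{align*}
Insert this in \eqref{k1}. Young's inequality absorbs the gradient term and leaves $c|S_\delta|^{5/3}\le c|S_\delta|^{13/12}$. Along a subsequence $z_\delta\to z$ a.e., so that $\limsup|S_\delta|\le|S|$. This finishes the proof.
\end{proof}

\begin{lem}\label{dg}
There is $c_1=c_1(\Omega,L)\ge1$ with the following property. Let $s\ge0$, $a\ge0$ and $0<\tau\le c_1^{-4}$. Suppose that $\Delta\psi\ge-L$ and $\psi\le u(\cdot,s)$, and put $z=\psi-a(t-s)-u$. Assume that either $a\ge\sup\rho$, or $z\le2$ for $s\le t\le s+\tau$. Then $z\le c_1\tau^{1/4}$ for $s\le t\le s+\tau$.
\end{lem}

\begin{proof}
We have $\pt z=-a-\Delta\rho+\kappa(\rho-1)$. Under either assumption, for every $k\ge0$,
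\begin{equation}\label{d1}
\frac{d}{dt}\io F(z-k)\,dx\le\io\left(2\rho F''(z-k)-F'(z-k)\Delta\rho\right)dx.
\end{equation}
The integral on the left vanishes at $t=s$. Let $Y(k)$ be its maximum over $[s,s+\tau]$. The first bound in Lemma \ref{kato} gives $Y(0)\le c\tau Y(0)^{1/3}$, that is, $Y(0)\le c\tau^{3/2}$.

Put $K=c_1\tau^{1/4}\le1$, $k_n=K(1-2^{-n})$ and $y_n=Y(k_n)/K^3$. At each time in $[s,s+\tau]$,
$$|\{z\ge k_{n+1}\}|\le6\cdot8^{n+1}y_n,\qquad\|F''(z-k_{n+1})\|_3\le K(6y_n)^{1/3}.$$
By \eqref{one} and \eqref{rb}, $\|\nabla\sqrt\rho\|_4\le ct^{-1/2}$, with a constant independent of $u_0$. Integrate \eqref{d1} and use the second bound in Lemma \ref{kato} to get
$$K^3y_{n+1}\le c\,16^n\left(\tau+K\tau^{1/2}\right)y_n^{13/12}\le2c\,16^nK^3y_n^{13/12}.$$
Also $y_0\le c/c_1^3$. If $c_1$ is large, Lemma \ref{rec} gives $y_n\to0$. Hence $Y(K)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
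Existence, uniqueness and (iii) are contained in Lemma \ref{exist}. Apply Lemma \ref{dg} with $\psi=u(\cdot,s)$, $a=\sup\rho$ and $L=\ln a$. This yields $C=C(\Omega,u_0)$ such that
\begin{equation}\label{d2}
u(\cdot,t)\ge u(\cdot,s)-C(t-s)^{1/4}\qquad\text{for }0\le t-s\le\tau_1:=C^{-4}.
\end{equation}
In particular, $m(t)=\operatorname{ess\,inf}u(\cdot,t)$ is finite.

Now let $c_1=c_1(\Omega,0)$ and $\tau_0=c_1^{-4}$, and fix $s\ge0$. We claim that
\begin{equation}\label{d3}
m(t)\ge m(s)-c_1(t-s)^{1/4}\qquad\text{for }0\le t-s\le\tau_0.
\end{equation}
Suppose this is known for $t-s\le\tau$, where $0\le\tau<\tau_0$. Then $m\ge m(s)-1$ on $[s,s+\tau]$, and \eqref{d2} gives $m\ge m(s)-2$ on $[s,s+\tau+\tau_1]$. Lemma \ref{dg}, with $\psi=m(s)$ and $a=L=0$, now proves the claim for $t-s\le\min\{\tau+\tau_1,\tau_0\}$. Starting from $\tau=0$, we reach $\tau_0$ in finitely many steps.

The constants in \eqref{d3} depend only on $\Omega$. We iterate \eqref{d3} up to time $T_\Omega$ and use \eqref{late} afterwards to obtain (i). Boundedness follows from (i), \eqref{rb} and \eqref{ub}. Together with \eqref{d2}, it gives (ii).
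\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s4}

We first derive a comparison inequality for radial solutions. We use it to follow the solution through a short initial layer, and then to run an induction on scales. Throughout, $C,C_0,C_1,\dots$ depend only on $N,\kappa,v$, and $\lambda$ is large in terms of these constants. We work on $0\le t\le T_\Omega$.

By uniqueness, $u$ and $\rho$ are radial. Write $r=|x|$ and put
$$U=\frac{u-\kappa t}{\lambda},\qquad L(t)=\frac1\lambda\ln\|\rho(\cdot,t)\|_\infty\ge0.$$
Then $\lambda\,\pt U=\Delta\rho-\kappa\rho$. Note that $\|e^{-\lambda\Delta v}\|_{W^{2,2}(\Omega)}\le e^{C\lambda}$. By Theorem \ref{thm1}(i), \eqref{rb} and \eqref{ub}, we can fix $C_0\ge1$ with
$$|U|\le C_0,\qquad L\le C_0,\qquad0\le v\le C_0r^2.$$

Let $\mu_t$ be the measure in \eqref{adm} at time $t$. In $\Omega$, the distribution $\Delta U(\cdot,t)$ is the measure $\lambda^{-1}(\mu_t-\ln\rho\,dx)$. Let $M(r,t)$ be its mass in the open ball $B_r$, divided by $|\partial B_1|$. Then $U$ is locally Lipschitz in $r\in(0,1]$, and $r^{N-1}U_r=M$ a.e. Since $U$ is bounded, $M(0+,t)=0$. Taking $\varphi=1$ in \eqref{adm} gives $\lambda|\partial B_1|M(1,t)=-\mu_t(\po)$. Hence
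\begin{equation}\label{M1}
M(1,t)\le0,\qquad\rho(1,t)M(1,t)=0.
\end{equation}
The function $M+Lr^N/N$ is nondecreasing in $r$, so it lies between $0$ and $L/N$. Therefore
\begin{equation}\label{Ur}
-L(t)\,r\le U_r\le L(t)\,r^{1-N}.
\end{equation}
In particular, $U+C_0r^2$ is bounded and nondecreasing in $r$, so $U(\cdot,t)$ extends continuously to $r=0$. By \eqref{Ur} and (D1), $U$ is jointly continuous for $r>0$.

Define
$$w(r,t)=\frac1{|B_r|}\int_{B_r}U\,dx,\qquad P=rw_r=N(U-w)=\frac N{r^N}\int_0^rs^NU_r(s,t)\,ds.$$
Both functions are continuous in $r\in[0,1]$, with $w(0,t)=U(0,t)$ and $P(0,t)=0$. By \eqref{Ur},
\begin{equation}\label{Plow}
P\ge-C_0r^2.
\end{equation}
Finally, let $\Gamma(r)=\int_r^1s^{1-N}ds$. Note that $\Gamma(r)\le1/r$ and $\Gamma\in L^2(\Omega)$.

We use two kinds of comparison functions. With $k,K\in\mathbb{R}$, they are
\begin{align}
z&=\frac1N\left(\alpha(w-k)-P+\frac{Kr^2}{N+2+\alpha}\right),&&0\le\alpha\le1,\label{za}\\
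z&=k-\gamma\Gamma(r)+\frac{Kr^2}{2N}-U,&&0<\gamma\le1.\label{zb}
\end{align}
The first holds the bottom of the valley down, and the second holds its rim up. In case \eqref{za} we put
$$A=1+\frac\alpha N,\qquad G=-K-\frac{A\alpha}{r^2}\left(P+(N-2)(w-k)\right).$$
In case \eqref{zb} we put $A=0$ and $G=-K$.

\begin{lem}\label{comp}
Let $0<b\le1$ and $Y(t)=\int_{B_b}(z^+)^2dx$. Suppose that, at each time in some interval, either $z(b,t)\le0$, or $z$ has the form \eqref{za} and
\begin{equation}\label{bc}
b=1,\qquad A\alpha\left(w(1,t)-k\right)+K/N\le0.
\end{equation}
Then $Y$ is Lipschitz, and a.e. in that interval
\begin{equation}\label{Y}
\frac\lambda2\,Y'\le\int_{B_b\cap\{z>0\}}\rho\left(z+G-\frac{\ln\rho}{\lambda}\right)dx.
\end{equation}
In case \eqref{za} there is also a number $\theta\in[\frac23,1]$ such that
\begin{equation}\label{G}
G\le-\theta K+3P^-/r^2\qquad\text{on }\{z>0\}.
\end{equation}
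\end{lem}

\begin{proof}
In both cases $z-(Aw-U)$ does not depend on $t$. By Hardy's inequality, averaging over the balls $B_r$ is a bounded operator on radial $L^2$ functions. So $Y$ is Lipschitz. The mean of $\Delta\rho$ over $B_r$ is $N\rho_r/r$, and $\rho\ge0$. Hence
\begin{equation}\label{zt}
\lambda\,\pt z\le AN\rho_r/r-\Delta\rho+\rho.
\end{equation}

Fix $t$ and put $q=r^{N-1}(z_r+ANz/r)$. Using $w_r=N(U-w)/r$, we find
$$q=-M+A\alpha r^{N-2}(w-k)+\frac{Kr^N}N\ \text{ in case \eqref{za}},\qquad q=-M+\gamma+\frac{Kr^N}N\ \text{ in case \eqref{zb}}.$$
By \eqref{Plow}, $w$ has bounded variation on $(0,1)$, and so does $q$. Since $\rho\mu_t=0$,
\begin{equation}\label{dq}
-\rho\,dq=\rho\left(G-\lambda^{-1}\ln\rho\right)r^{N-1}dr.
\end{equation}
Let $(a_1,a_2)$ be a component of $\{r\in(0,b):z>0\}$. The function $\rho$ is $C^1$ on $(0,1]$, and two integrations by parts give
$$\int_{a_1}^{a_2}z\left(\frac{AN\rho_r}{r}-\Delta\rho\right)r^{N-1}dr=\Big[\rho q-r^{N-1}\rho_rz\Big]_{a_1+}^{a_2-}-\int_{(a_1,a_2)}\rho\,dq.$$
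We check that the bracket is nonpositive.
\begin{itemize}
\item If $a_1>0$, then $z(a_1)=0$ and $z_r(a_1+)\ge0$, so $q(a_1+)\ge0$.
\item If $a_1=0$, we are in case \eqref{za}, and $\alpha(w(0)-k)=Nz(0)\ge0$. Hence $q(0+)\ge0$. Also $r^{N-1}\rho_r=|\partial B_1|^{-1}\int_{B_r}\Delta\rho\,dx\to0$ as $r\to0$.
\item If $z(a_2)=0$, then $q(a_2-)\le0$.
\item If $z(a_2)>0$, then $a_2=b=1$ and $\rho_r(1)=0$. By \eqref{M1} and \eqref{bc}, $\rho(1)q(1-)\le0$.
\end{itemize}
Summing over the components and using \eqref{zt} and \eqref{dq}, we obtain \eqref{Y}.

In case \eqref{za} we have $\alpha(w-k)>P-Kr^2/(N+2+\alpha)$ on $\{z>0\}$. Since $N\ge2$, it follows that
$$G\le-\left(1-\frac{A(N-2)}{N+2+\alpha}\right)K-A(N-2+\alpha)\frac P{r^2}$$
on this set, which gives \eqref{G}.
\end{proof}

We record two facts that will be used with this lemma. First, $\rho(s-\lambda^{-1}\ln\rho)\le\lambda^{-1}e^{\lambda s-1}$ for all real $s$. Thus, for large $\lambda$, \eqref{Y} shows that
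\begin{equation}\label{Yexp}
Y'\le e^{\lambda s-1}/T_\Omega\qquad\text{whenever }z+G\le s\text{ on }B_b\cap\{z>0\}.
\end{equation}
Second, we will always have $|K|b\le1$, so that $|z_r|\le Cr^{-2}$ on $(0,b]$ by \eqref{Ur}. If $R\le b/2$ is small in terms of this $C$, then
\begin{equation}\label{point}
\int_{B_b}(z^+)^2dx\le R^8\qquad\text{implies}\qquad z\le R\ \text{ on }[R,b].
\end{equation}
Indeed, otherwise $z\ge R/2$ on a subinterval of $[R,b]$ of length $R^3/(2C)$, and the integral is at least a constant times $R^7$.

The next lemma shows that $w$ at first stays almost monotone, and that little evaporation takes place at the center.

\begin{lem}\label{layer}
We have
$$\io\frac{\rho P^-}{r^2}\,dx\le Ct^{-3/4}\quad\text{for }0<t\le\lambda^{-8},\qquad\int_0^{T_\Omega}\rho(0,t)\,dt\le C\ln\lambda.$$
\end{lem}

\begin{proof}
Use \eqref{za} with $\alpha=K=0$ and $b=1$. Then $z=-P/N$, $G=0$, and \eqref{bc} holds. Since $v$ is nondecreasing, $Y(0)=0$. As long as $Y\le\lambda^{-8}$, we have $z\le1/\lambda$ everywhere: use \eqref{point} for $r\ge1/\lambda$ and \eqref{Plow} for $r\le1/\lambda$. Then $Y'\le1$ by \eqref{Yexp}. Consequently
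\begin{equation}\label{Pt}
\io(P^-)^2dx\le N^2t\qquad\text{for }t\le\lambda^{-8}.
\end{equation}
Use \eqref{Plow} for $r<t^{1/8}$ and \eqref{Pt} for $r\ge t^{1/8}$ to get $\io P^-r^{-2}dx\le Ct^{1/4}$. By \eqref{rb}, there is $c_2=c_2(N)$ with $\|\rho(\cdot,t)\|_{C^{1/2}(\overline\Omega)}\le c_2/t$ for $t\le T_\Omega$. The first assertion follows.

Suppose that $t\le\lambda^{-8}$ and $\rho(0,t)\ge2e$. Put $d=(t\rho(0,t)/2c_2)^2\le1/4$. On $B_d$ we have $\rho\ge\rho(0,t)/2\ge e$. So $\Delta U\le-1/\lambda$ and $P\le-r^2/(5\lambda)$ there. By \eqref{Pt},
$$d^{\,7}\le d^{\,N+4}\le C\lambda^2t\le Ct^{3/4}.$$
Hence $d\le Ct^{1/10}$, which means that $\rho(0,t)\le Ct^{-19/20}$. This bound is trivial when $\rho(0,t)<2e$. For $t\ge\lambda^{-8}$ we use $\rho(0,t)\le c_2/t$. Integrating in $t$ proves the second assertion.
\end{proof}

We now fix the scales. For $j\ge0$ put
\begin{gather*}
\ep=\lambda^{-1/7},\qquad\ep_j=2^{-j}\ep,\qquad r_j=\ep_j^2,\qquad\alpha_j=\ep^2\ep_j,\qquad K_j=9C_04^j,\\
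R_j=r_j\,\ep_j^{1/\alpha_j},\qquad\delta_j=\exp\left(-4^j\ep^{-4}\right),\qquad Q_j=w-P/\alpha_j.
\end{gather*}
Here $\ln(1/\delta_j)=1/(\alpha_j\ep_j)$ and $\ln(1/R_j)\le3\alpha_j^{-1}\ln(1/\ep_j)$. So, for large $\lambda$ and all $j$,
\begin{equation}\label{par}
\delta_j\le R_j^8,\qquad R_j\le r_j^2\le\alpha_j\ep_j,\qquad K_jr_j^2=9C_0\alpha_j\ep_j,\qquad K_jr_j\le1.
\end{equation}
Note that $Q_j(0,t)=U(0,t)$. For $\alpha=\alpha_j$, formula \eqref{za} reads
\begin{equation}\label{zQ}
Nz=\alpha_j(Q_j-k)+\frac{Kr^2}{N+2+\alpha_j}.
\end{equation}

\begin{lem}\label{conv}
Let $z$ be given by \eqref{zQ}, with $k\ge0$ and $|K|\le K_j$. If $\int_{B_{r_j}}(z^+)^2dx\le\delta_j$ at some time, then at that time
$$\max\{Q_j,Q_{j+1}\}\le k+C\ep_j\qquad\text{on }[0,r_j].$$
The constant $C$ does not depend on $j$ or $k$.
\end{lem}

\begin{proof}
By \eqref{point} and \eqref{par}, $z\le R_j$ on $[R_j,r_j]$. Hence $Q_j\le k':=k+(N+9C_0)\ep_j$ on this interval, and
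$$\partial_r\left(r^{-\alpha_j}(w-k')\right)=\alpha_jr^{-\alpha_j-1}(k'-Q_j)\ge0$$
there. Since $(R_j/r_j)^{\alpha_j}=\ep_j$, we get
$$w(R_j)\le k'+\ep_j\left(w(r_j)-k'\right)\le k'+C_0\ep_j.$$
By \eqref{Plow} and \eqref{par}, we have $w\le w(R_j)+C_0R_j^2$ on $[0,R_j]$ and $-P/\alpha_j\le C_0\ep_j$ on $[0,r_j]$. These bounds give the estimate for $Q_j$ on $[0,R_j]$. They also give it for $Q_{j+1}=Q_j-P/\alpha_j$.
\end{proof}

\begin{lem}\label{start}
There is $t_0\in(0,1)$ such that
\begin{align}
Q_0&\le C\ep&&\text{on }[0,r_0]\times[0,t_0],\label{st1}\\
U&\ge h-C\ep&&\text{on }[r_0,1]\times[t_0,T_\Omega],\label{st2}\\
U&\le h+C\ep&&\text{on }[0,1]\times[t_0,T_\Omega].\label{st3}
\end{align}
\end{lem}

\begin{proof}
Use \eqref{za} with $b=1$, $\alpha=\alpha_0=\ep^3$, $k=0$ and $K=-6C_0\ep^3$. Condition \eqref{bc} holds because $w\le C_0$. At $t=0$ we have $w\le C_0r^2$ and $P\ge0$, so $Y(0)=0$.

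As long as $Y\le\lambda^{-8}$, we have $z\le C\ep^3$ everywhere: use \eqref{point} for $r\ge1/\lambda$ and \eqref{Plow} for $r\le1/\lambda$. By \eqref{G}, $z+G\le C\ep^3+3P^-/r^2$ on $\{z>0\}$. Note that $\lambda\ep^3=\ep^{-4}$. If also $t\le\lambda^{-8}$, then \eqref{Y} and Lemma \ref{layer} give
$$Y'\le e^{C\ep^{-4}}+Ct^{-3/4}.$$
Put $t_0=\exp(-C_1\ep^{-4})$ with $C_1$ large. Both $t_0$ and $\delta_0$ are smaller than $\lambda^{-8}$, so we obtain $Y\le\delta_0$ on $[0,t_0]$. Lemma \ref{conv} now yields \eqref{st1}.

For $t\ge t_0$, \eqref{rb} gives $L(t)\le C\ep^3$. By \eqref{Ur},
\begin{equation}\label{flat}
-C\ep^3\Gamma(r)\le U(r,t)-U(1,t)\le C\ep^3.
\end{equation}
Since $\Gamma\in L^2(\Omega)$, it follows that $|\cJ U(\cdot,t)-U(1,t)|\le C\ep^3$. On the other hand, $\cJ(\Delta\rho-\kappa\rho)=-\kappa\rho(0,t)$. Lemma \ref{layer} then shows that
$$|\cJ U(\cdot,t)-h|=\frac\kappa\lambda\int_0^t\rho(0,s)\,ds\le\frac{C\ln\lambda}{\lambda}.$$
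Thus $|U(1,t)-h|\le C\ep^3$. As $\Gamma(r_0)\le\ep^{-2}$, both \eqref{st2} and \eqref{st3} follow from \eqref{flat}.
\end{proof}

We come to the induction on scales.

\begin{lem}\label{ind}
There are a constant $C_2$ and times $t_0\le t_1\le\dots\le T_\Omega$ such that, with $k_j=C_2\ep(2-2^{-j})$, the following hold for all $j\ge0$:
\begin{enumerate}
\item[$(\mathrm{A}_j)$] $Q_j(\cdot,t_j)\le k_j$ on $[0,r_j]$, and $U(0,t)\le k_j$ for $0\le t\le t_j$;
\item[$(\mathrm{B}_j)$] $U\ge h-k_j$ on $[r_j,1]\times[t_j,T_\Omega]$.
\end{enumerate}
\end{lem}

\begin{proof}
The case $j=0$ is Lemma \ref{start}, provided that $C_2$ is large. Assume $(\mathrm{A}_j)$ and $(\mathrm{B}_j)$. None of the constants below depends on $j$ or $C_2$. Since $k_{j+1}-k_j=C_2\ep_j/2$, it suffices to prove $(\mathrm{A}_{j+1})$ and $(\mathrm{B}_{j+1})$ with $k_j+C\ep_j$ in place of $k_{j+1}$.

Let
$$t_{j+1}=\min\left\{t\in[t_j,T_\Omega]:P(r_j,t)\le C_0\alpha_j\right\}.$$
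The set on the right is closed. It contains $T_\Omega$, because $|\Delta U(\cdot,T_\Omega)|\le1$ by \eqref{late}, so that $P(r_j,T_\Omega)\le r_j^2\le\alpha_j$.

\medskip
\noindent\emph{Step 1. The bottom stays down until $t_{j+1}$.} Use \eqref{zQ} with $b=r_j$, $K=K_j$ and $k=k_j+9C_0\ep_j$. By \eqref{par},
$$Nz\le\alpha_j(Q_j-k_j)\qquad\text{on }[0,r_j].$$
Hence $Y(t_j)=0$ by $(\mathrm{A}_j)$. For $t_j\le t<t_{j+1}$ we have $Q_j(r_j,t)\le w(r_j,t)-C_0\le0$, and so $z(r_j,t)\le0$. Moreover, $z\le C_0$ on $B_{r_j}$ by \eqref{Plow}. Together with \eqref{G}, this gives
$$z+G\le4C_0-\tfrac23K_j\le-4^j\qquad\text{on }B_{r_j}\cap\{z>0\}.$$
By \eqref{Yexp}, $Y\le\exp(-4^j\lambda)\le\delta_j$ on $[t_j,t_{j+1}]$. Lemma \ref{conv} shows that $Q_{j+1}\le k_j+C\ep_j$ on $[0,r_j]\times[t_j,t_{j+1}]$. This proves $(\mathrm{A}_{j+1})$.

\medskip
\noindent\emph{Step 2. At time $t_{j+1}$ the rim has moved inward.} Put $\widetilde U=U(\cdot,t_{j+1})+C_0r^2/(2N)$. The function $r^{N-1}\widetilde U_r=M+C_0r^N/N$ is nonnegative and nondecreasing. Also
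$$\frac N{r_j^N}\int_0^{r_j}s^N\widetilde U_r(s)\,ds=P(r_j,t_{j+1})+\frac{C_0r_j^2}{N+2}\le2C_0\alpha_j.$$
Therefore $\int_{r_j/2}^{r_j}\widetilde U_r\,dr\le C\alpha_j$. By monotonicity, $r^{N-1}\widetilde U_r\le C\alpha_jr_j^{N-2}$ for $r\le r_j/2$. We integrate these bounds and use $(\mathrm{B}_j)$ at $r=r_j$ to get
\begin{equation}\label{rim}
U(r,t_{j+1})\ge h-k_j-C_3\alpha_j\left(1+\Gamma(r/r_j)\right)\qquad\text{for }0<r\le r_j.
\end{equation}

\medskip
\noindent\emph{Step 3. The rim stays up.} Let
$$z=h-k_j-C_3\alpha_j\left(1+\Gamma(r/r_j)\right)-\frac{K_j(r_j^2-r^2)}{2N}-U.$$
Since $\Gamma(r/r_j)=r_j^{N-2}(\Gamma(r)-\Gamma(r_j))$, this has the form \eqref{zb} with $K=K_j$. Take $b=r_j$. Then $Y(t_{j+1})=0$ by \eqref{rim}, and $z(r_j,t)\le0$ for $t_{j+1}\le t\le T_\Omega$ by $(\mathrm{B}_j)$. As $h\le C_0$, we have $z+G\le2C_0-K_j\le-4^j$ on $B_{r_j}$. By \eqref{Yexp}, $Y\le\delta_j$ on $[t_{j+1},T_\Omega]$. By \eqref{point}, $z\le R_j$ on $[R_j,r_j]$ at all these times.

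Finally, $R_j\le r_{j+1}=r_j/4$. In view of \eqref{par}, we conclude that
$$U\ge h-k_j-C\alpha_j\qquad\text{on }[r_{j+1},r_j]\times[t_{j+1},T_\Omega].$$
Together with $(\mathrm{B}_j)$, this proves $(\mathrm{B}_{j+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $T_*=\lim t_j\in[t_0,T_\Omega]$. By $(\mathrm{B}_j)$ and the continuity of $U(\cdot,t)$ at $r=0$,
$$U\ge h-2C_2\ep\qquad\text{on }[0,1]\times[T_*,T_\Omega].$$
By $(\mathrm{A}_j)$, $U(0,t)\le2C_2\ep$ for $t\le t_j$. For large $\lambda$ we have $4C_2\ep<h$, and hence $t_j<T_*$ for every $j$.

Recall that $u=\lambda U+\kappa t$ and $\lambda\ep=\lambda^{6/7}$. The upper bound in (i) follows from $(\mathrm{A}_j)$, and the lower bound from Theorem \ref{thm1}(i). For $t\le T_\Omega$, statements (ii) and (iii) follow from $(\mathrm{B}_j)$ and \eqref{st3}, with $\tau_r=t_j$ for any $j$ such that $r_j\le r$. They extend to $t\ge T_\Omega$ by \eqref{late}.

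The left limit $u(0,T_*-)$ exists by Theorem \ref{thm1}(ii), and (i) and (ii) give the size of the jump. Statements (i) and (iii) exclude a common modulus of continuity.

It remains to prove \eqref{rate}. For large $\lambda$ we have $u(\cdot,T_*)\ge\frac34\lambda h$, while $u(0,t)\le\frac14\lambda h$ for $t<T_*$. Suppose that $\Lambda=\|\nabla u(\cdot,t)\|_\infty$ is finite. Then $u(\cdot,t)\le\frac12\lambda h$ on $B_d$, where $d=\min\{1,\lambda h/(4\Lambda)\}$. By (D1),
$$\tfrac14\lambda h\,|B_d|^{1/2}\le\|u(\cdot,T_*)-u(\cdot,t)\|_2\le C_\lambda(T_*-t),$$
where $C_\lambda$ may depend on $\lambda$. For $t$ close to $T_*$ this forces $d<1$, and \eqref{rate} follows.
\end{proof}

\end{document}
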